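\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CAP}{cap}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dopt}{d_{\mathrm{opt}}}
\newcommand{\dlay}{d_{\mathrm{lay}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

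\title{Locally Repairable Codes with\\ Arbitrary Unequal Locality Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of a distributed storage system may differ in how quickly they must be repaired and in how many simultaneous failures their repair must survive. Locally repairable codes with unequal locality model this by prescribing a pair $(r_j,\delta_j)$ for each class of $n_j$ symbols. Kim and Lee found the optimal distance of linear codes of this kind when the pairs are ordered and $r_j+\delta_j-1$ divides $n_j$. In this paper, we treat arbitrary parameters, arbitrary overlaps between repair sets, and nonlinear codes. We determine the largest dimension exactly in all cases. We prove a Singleton-type bound of knapsack form that needs no ordering and is attained under the divisibility condition. With neither condition, we determine the optimal distance to within $2\delta_{\max}-3$, whatever the length, the localities, and the number of classes. For ordered parameters the error is at most $\delta_{\max}-1$, and this constant is best possible.
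\end{abstract}

\section{Introduction}

\subsection{Background}

An erasure code used in a distributed storage system has two tasks. It must protect the data against many failures, and it must allow a few failed nodes to be rebuilt cheaply. Locally repairable codes (LRCs) address the second task by placing each symbol in a short local code. With \emph{$(r,\delta)$-locality}, the local code has length at most $r+\delta-1$ and corrects $\delta-1$ erasures. The price in minimum distance is quantified by the Singleton-type bounds of \cite{Gopalan,Prakash}.

When some data are more urgent than others, it is wasteful to impose the strictest requirement everywhere. Unequal localities were introduced in \cite{Kadhe,Zeh} for $\delta=2$, and in \cite{KimLee,Chen} for general $\delta$. The model of Kim and Lee \cite{KimLee} asks only that each symbol of the $j$th class have $(r_j,\delta_j)$-locality, so a repair set may use symbols of any class. Their main theorem bounds the distance when the $r_j$ increase while the $\delta_j$ decrease. They show that it is tight if, in addition, every class splits evenly into local groups.

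Both hypotheses exclude natural systems. The first fails as soon as short groups with one parity are used alongside long groups with several parities. The second fails for most class sizes, and the bound can then be off by an arbitrarily large amount (Example~\ref{ex:gap}).

\subsection{Contributions and Organization}

We work in the model of \cite{KimLee} without either hypothesis, and we allow nonlinear codes. The results compare an arbitrary code with a \emph{layout}, which is a partition of the symbols into disjoint maximum distance separable (MDS) groups that may mix the classes.

First, for all parameters, the largest dimension of a code equals the largest dimension of a layout (Theorem~\ref{thm:dim}). Second, we prove a distance bound of knapsack form (Theorem~\ref{thm:knap}). It implies the main theorem of \cite{KimLee}, and it is exact under the divisibility condition alone. Third, let $\dopt$ be the optimal distance and let $\dlay$ be the distance guaranteed by the best layout. For all feasible parameters we show that
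\begin{equation*}
\dlay\le\dopt\le\dlay+2\delta_{\max}-3,
\end{equation*}
and that $\dopt\le\dlay+\delta_{\max}-1$ in the ordered case (Theorems~\ref{thm:layout} and~\ref{thm:opt}). The last constant is sharp (Proposition~\ref{prop:sharp}), and $\dopt=\dlay$ in a range that involves no divisibility (Proposition~\ref{prop:exact}).

We do not determine $\dopt$ exactly for all parameters. Already for one class with $\delta=2$, that question is equivalent to an unsolved problem in extremal graph theory \cite{Khabbazian}. We also do not know whether $2\delta_{\max}-3$ can be lowered to $\delta_{\max}-1$ for unordered parameters.

Section~\ref{sect:prelim} recalls the model and earlier work, and Section~\ref{sect:defs} introduces repair systems and layouts. Sections~\ref{sect:dim} and~\ref{sect:dist} prove the upper bounds. Section~\ref{sect:construction} gives the codes, Section~\ref{sect:further} examines the gap between $\dopt$ and $\dlay$, and Section~\ref{sect:conclusion} concludes.

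\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

\begin{enumerate}
\item We write $[i]=\{1,\ldots,i\}$. The symbol $\sqcup$ denotes disjoint union, and $\subset$ allows equality.
\item An $(n,k,d)$ code is a set of $|\Sigma|^k$ words of length $n$ with minimum Hamming distance $d$. Here $\Sigma$ is a finite alphabet with $|\Sigma|\ge2$, and $k\ge1$ is an integer.
\end{enumerate}

\subsection{$(r,\delta)$-Locality}

\begin{definition}[$(r,\delta)$-locality \cite{Prakash}]
Let $r\ge1$ and $\delta\ge2$. A symbol $x\in[n]$ has $(r,\delta)$-locality if it lies in a \emph{repair set} $\cS_x\subset[n]$ of size at most $r+\delta-1$ such that any two codewords that differ on $\cS_x$ differ in at least $\delta$ positions of $\cS_x$.
\end{definition}

As in the definition by erasure recovery used in \cite{Cai}, a constant symbol meets every such requirement. Puncturing the repair set shows that $(r,\delta)$-locality implies $(r',\delta')$-locality if $r\le r'$ and $\delta\ge\delta'$. We then call the first requirement \emph{at least as strong} as the second.

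If all symbols have $(r,\delta)$-locality, then $d\le n-k+1-(\lceil k/r\rceil-1)(\delta-1)$ \cite{Prakash}. This is attained when $r+\delta-1$ divides $n$. For other lengths, see \cite{Song,Wang,Cai,Khabbazian}.

\subsection{LRCs with Unequal Locality}

\begin{definition}[Unequal locality \cite{KimLee}]
Let $[n]=\bigsqcup_{j=1}^{s^*}\cN_j$ with $|\cN_j|=n_j$, and let the pairs $(r_j,\delta_j)$ be distinct. A code has unequal locality with parameters $\{(n_j,r_j,\delta_j)\}_{j\in[s^*]}$ if all symbols in $\cN_j$ have $(r_j,\delta_j)$-locality, for each $j$. Put
\begin{equation*}
m_j=\frac{n_j}{r_j+\delta_j-1},\qquad \delta_{\max}=\max_j\delta_j.
\end{equation*}
The parameters are \emph{ordered} if $r_1\le\cdots\le r_{s^*}$ and $\delta_1\ge\cdots\ge\delta_{s^*}$. They are \emph{divisible} if every $m_j$ is an integer. For given $k$, the largest distance of such a code over any alphabet is denoted by $\dopt$.
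\end{definition}

For linear codes with ordered parameters, \cite[Thms.~1 and 2]{KimLee} state that $k\le\sum_jm_jr_j$ and
\begin{equation}\label{eq:KL}
d\le n-k+1-\sum_{j<s}\lfloor m_j\rfloor(\delta_j-1)-\left(\left\lceil\frac{k-\sum_{j<s}\lfloor m_j\rfloor r_j}{r_s}\right\rceil-1\right)(\delta_s-1),
\end{equation}
where $s\in[s^*]$ is the largest index with $\sum_{j<s}\lfloor m_j\rfloor r_j<k$. Both bounds are attained for divisible parameters. For general parameters, \cite[Rem.~4]{KimLee} gives bounds in the form of a maximum over all ways of moving symbols into earlier classes.

Other work restricts the repair sets. The \emph{multiple locality} model of \cite{Zeh,Chen} requires $\cS_x\subset\cN_j$ for $x\in\cN_j$, and \cite{KimLeeDisjoint} bounds $k$ and $d$ in that model without ordering. Closest to our Theorem~\ref{thm:knap} is the letter \cite{KimLeeLetter}, which shows that Gabidulin-based LRCs remain distance optimal as codes with multiple locality when the ordering is dropped.\footnote{Our account of \cite{KimLeeLetter} rests on its abstract, in which we read ``multiple locality'' as defined in \cite{Chen}.} For a fixed partition into local groups, \cite{MPK} constructs maximally recoverable codes with arbitrary local parameters. The upper bounds below place no such restriction on the repair sets.

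The next two examples are resolved in Section~\ref{sect:construction}.

\begin{example}\label{ex:dim}
Take the parameters $\{(11,2,2),(5,10,6)\}$. If repair sets stay within their classes, then $k\le7$ by \cite{KimLeeDisjoint}. Without this restriction, \cite[Rem.~4]{KimLee} does not exclude $k=10$, in either order of the classes.
\end{example}

\begin{example}\label{ex:dist}
Take the parameters $\{(9,2,2),(16,5,4)\}$ and $k=10$. They are not ordered, so \eqref{eq:KL} does not apply. Even if repair sets stay within their classes, the bound of \cite{KimLeeDisjoint} is only $d\le13$, in either order.
\end{example}

\subsection{Gabidulin Codes}

A Gabidulin code \cite{Gabidulin} is obtained by evaluating the polynomials
\begin{equation}\label{eq:lin}
f(X)=\sum_{i=0}^{k-1}a_iX^{q^i},\qquad a_i\in\mathbb{F}_{q^N}.
\end{equation}
We need one fact. Each such $f$ is an $\mathbb{F}_q$-linear map on $\mathbb{F}_{q^N}$. If $f\ne0$, it has at most $q^{k-1}$ roots, so its kernel has dimension at most $k-1$ over $\mathbb{F}_q$.

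\section{Repair Systems and Layouts}\label{sect:defs}

For $x\in\cN_j$, put $r(x)=r_j$ and $b(x)=\delta_j-1$. We call $(r(x),b(x))$ the \emph{requirement} of $x$, and write $b_{\max}=\delta_{\max}-1$. The upper bounds use only the following combinatorial data.

\begin{definition}[Repair system]
A repair system on a finite set $\cE$ gives each $x\in\cE$ a \emph{label} $(\cS_x,r(x),b(x))$, where $r(x),b(x)$ are positive integers, $x\in\cS_x\subset\cE$, and $|\cS_x|\le r(x)+b(x)$. A set $\cF\subset\cE$ is \emph{closed} if, for every $x$,
\begin{equation*}
|\cS_x\setminus\cF|\le b(x)\quad\Longrightarrow\quad\cS_x\subset\cF.
\end{equation*}
Intersections of closed sets are closed, so each $\cG\subset\cE$ lies in a smallest closed set $\cl(\cG)$. Define
\begin{equation*}
h(\cX)=\min\{|\cG|:\cX\subset\cl(\cG)\},\qquad \gamma(\cG)=|\cl(\cG)|-|\cG|.
\end{equation*}
\end{definition}

Given an $(n,k,d)$ code with unequal locality, we fix one repair set for each symbol. This gives a repair system on $[n]$, for which we put
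\begin{equation*}
\Gamma=\max\{\gamma(\cG):|\cG|\le k-1\}.
\end{equation*}
The next two lemmas express the standard argument of \cite{Gopalan,Prakash} in this language.

\begin{lemma}\label{lem:code}
We have $k\le h([n])$ and $d\le n-k+1-\Gamma$.
\end{lemma}

\begin{proof}
The set of positions where two codewords agree is closed. Hence codewords that agree on $\cG$ agree on $\cl(\cG)$, which gives the first claim.

Let $|\cG|\le k-1$. The set $\cG\cup([n]\setminus\cl(\cG))$ has closure $[n]$, so it has at least $k$ elements. We can therefore enlarge $\cG$ to size $k-1$ using positions outside $\cl(\cG)$. Two distinct codewords agree on the enlarged set, and thus on at least $k-1+\gamma(\cG)$ positions.
\end{proof}

\begin{lemma}\label{lem:step}
If $\cS_x\not\subset\cl(\cG)$, there is a set $\cG'\supset\cG$ with
\begin{equation*}
\cl(\cG')=\cl(\cG\cup\cS_x),\qquad|\cG'|\le|\cG|+r(x),\qquad\gamma(\cG')\ge\gamma(\cG)+b(x).
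\end{equation*}
In particular, $h(\cX\cup\cS_x)\le h(\cX)+r(x)$ for all $\cX$ and $x$.
\end{lemma}

\begin{proof}
The set $\cS_x\setminus\cl(\cG)$ has more than $b(x)$ elements. Add all but $b(x)$ of them to $\cG$. The remaining $b(x)$ then lie in the closure.
\end{proof}

We turn to the disjoint structures with which codes will be compared. For a nonempty set $\cD$ of symbols, let
\begin{equation*}
r(\cD)=\min_{x\in\cD}r(x),\qquad b(\cD)=\max_{x\in\cD}b(x).
\end{equation*}

\begin{definition}[Plan and layout]
A \emph{plan} is a partition of the symbols into blocks $\cD_t$, each with an integer \emph{rank} $\rho_t\ge0$ and an integer \emph{redundancy} $\eta_t\ge0$, such that
\begin{itemize}
\item $|\cD_t|\le\rho_t+\eta_t$,
\item if $\rho_t>0$, then $\rho_t\le r(\cD_t)$ and $\eta_t\ge b(\cD_t)$.
\end{itemize}
The pair $(\rho_t,\eta_t)$ is the \emph{shape} of the block, and the block is \emph{full} if $|\cD_t|=\rho_t+\eta_t$. A \emph{layout} is a plan whose blocks are all full. A set $\cI$ of blocks is \emph{admissible} if $\sum_{t\in\cI}\rho_t\le k-1$. The \emph{penalty} of a plan is
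\begin{equation*}
V=\max\Big\{\sum_{t\in\cI}\eta_t:\cI\text{ is admissible}\Big\}.
\end{equation*}
Finally, $\dlay=n-k+1-V^*$, where $V^*$ is the least penalty of a layout.
\end{definition}

Blocks that become empty during an argument are discarded. This cannot increase the penalty.

\begin{definition}[Capacity]
Let $\CAP(\emptyset)=0$, and for $\cD\ne\emptyset$ let
\begin{equation*}
\CAP(\cD)=\max\big\{0,\ \min\{r(\cD),\,|\cD|-b(\cD)\}\big\}.
\end{equation*}
Let $\kappa(\cX)$ be the maximum of $\sum_t\CAP(\cD_t)$ over all partitions $\cX=\bigsqcup_t\cD_t$.
\end{definition}

Thus $\CAP(\cD)$ is the largest rank that $\cD$ can have as a full block, and $\kappa([n])$ is the largest total rank of a layout. Both $\kappa([n])$ and $\dlay$ are determined by the numerical parameters alone.

\begin{remark}\label{rem:cap}
Three properties follow from the definition. Deleting a symbol from $\cD$ lowers $\CAP(\cD)$ by at most one. We have $\kappa(\cX\sqcup\cX')\ge\kappa(\cX)+\kappa(\cX')$. Replacing a requirement by one at least as strong does not increase $\kappa$.
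\end{remark}

\section{Dimension Upper Bound}\label{sect:dim}

In this section we show that $h(\cE)\le\kappa(\cE)$ in every repair system. In a smallest counterexample, any label can be made more frequent at the expense of any other. We will use this to eliminate the labels one at a time. For incomparable requirements, the following lemma supplies a direction in which $\kappa$ does not grow.

\begin{lemma}\label{lem:top}
Let $A=(r_A,b_A)$ and $B=(r_B,b_B)$, where $r_A<r_B$ and $b_A<b_B$. Fix a set of symbols that all have $r(x)<r_A$ and $b(x)<b_A$. Let $\kappa(\alpha,\beta)$ be the value of $\kappa$ after adding $\alpha$ symbols with requirement $A$ and $\beta$ symbols with requirement $B$. For $\alpha,\beta\ge1$, the following hold.
\begin{enumerate}
\item If $\alpha+\beta\le r_A+b_B$, then $\kappa(\alpha-1,\beta+1)\le\kappa(\alpha,\beta)$.
\item If $\alpha+\beta>r_A+b_B$, $\alpha+1\le r_A+b_A$, and $\beta\le r_B+b_B$, then $\kappa(\alpha+1,\beta-1)\le\kappa(\alpha,\beta)$.
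\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:top}.
\end{proof}

\begin{proposition}[Generating sets of repair systems]\label{prop:gen}
Every repair system satisfies $h(\cE)\le\kappa(\cE)$.
\end{proposition}

\begin{proof}
Call a system \emph{bad} if $h(\cE)>\kappa(\cE)$. Suppose that bad systems exist, and fix a set $\cE$ of least size that carries one.

\emph{Step 1: In every bad system on $\cE$, the digraph with arcs $x\to y$ for $y\in\cS_x$ is strongly connected.}
Otherwise there is a nonempty proper subset $\cX$ with $\cS_x\subset\cX$ for all $x\in\cX$. The labels of $\cX$ form a repair system on $\cX$. The labels $(\cS_y\setminus\cX,r(y),b(y))$, $y\notin\cX$, form one on $\cE\setminus\cX$. Neither is bad, so these two ground sets are the closures, in their own systems, of sets $\cG_1$ and $\cG_2$ with
\begin{equation*}
|\cG_1|+|\cG_2|\le\kappa(\cX)+\kappa(\cE\setminus\cX)\le\kappa(\cE).
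\end{equation*}
Let $\cF=\cl(\cG_1\cup\cG_2)$ in the original system. The set $\cF\cap\cX$ is closed in the first system, so $\cX\subset\cF$. Then $\cF\setminus\cX$ is closed in the second, so $\cF=\cE$. This contradicts badness.

\emph{Step 2: Exchanging labels.}
Let $x$ and $y$ have different labels in a bad system on $\cE$. Take a directed path $x=v_0,v_1,\ldots,v_p=y$ with distinct vertices. For all $i\in[p]$, give $v_i$ the old label of $v_{i-1}$. Since $v_i\in\cS_{v_{i-1}}$, the result is a repair system. In the multiset of labels, one copy of the label of $y$ has been replaced by a copy of the label of $x$.

No new label has appeared, so all closed sets remain closed, and $h(\cE)$ has not decreased. If $\kappa(\cE)$ has not increased, the new system is again bad, and Step~1 applies to it.

\emph{Step 3: Eliminating labels.}
Choose a bad system on $\cE$ with as few distinct labels as possible. Suppose that the requirement of one label is at least as strong as that of another. By Step~2 and Remark~\ref{rem:cap}, we can replace the second label by the first, one copy at a time, until it disappears. This contradicts our choice. Hence the distinct labels can be listed so that $r$ and $b$ both increase strictly.

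Suppose that there are at least two. Let the last two have requirements $A$ and $B$ and multiplicities $\alpha$ and $\beta$. Exchanges between them preserve $\alpha+\beta$. Moreover, a label is carried only by elements of its own repair set. The two multiplicities are therefore at most $r_A+b_A$ and $r_B+b_B$, both before and after each exchange.

If $\alpha+\beta\le r_A+b_B$, repeatedly replace $A$ by $B$. Otherwise, repeatedly replace $B$ by $A$. By Lemma~\ref{lem:top}, the system stays bad. Eventually one label disappears, which is again a contradiction.

So there is a single label $(\cS,r,b)$, and $\cS=\cE$. Then $h(\cE)\le\max\{0,|\cE|-b\}=\CAP(\cE)$, and the system is not bad.
\end{proof}

\begin{theorem}[Dimension upper bound for arbitrary unequal locality]\label{thm:dim}
Every code with unequal locality satisfies
\begin{equation*}
k\le\kappa([n])\le\sum_{j=1}^{s^*}m_jr_j.
\end{equation*}
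\end{theorem}

\begin{proof}
The first inequality combines Lemma~\ref{lem:code} and Proposition~\ref{prop:gen}. For the second, let $\rho=\CAP(\cD)>0$. Each $x\in\cD$ has $\rho\le r(x)$ and $|\cD|\ge\rho+b(x)$, so $\rho/|\cD|\le r(x)/(r(x)+b(x))$. Sum over the symbols of all blocks.
\end{proof}

\section{Minimum Distance Upper Bounds}\label{sect:dist}

\subsection{A Bound of Knapsack Form}

We would like to apply Lemma~\ref{lem:step} a prescribed number of times in each class. A greedy choice can fail, because the repair sets chosen in one class may already determine all of another class. The next lemma avoids this. It is an analogue of Rado's transversal theorem \cite{Rado} for a closure operator without the exchange property. Its notion of independence is the one studied in \cite{Rhodes}.

Fix a closed set $\cF_0$ and nonempty sets $\cD_t$, $t\in\cI$. A \emph{selection} for $\cJ\subset\cI$ is a tuple $\mathbf{x}=(x_t)_{t\in\cJ}$ with $x_t\in\cD_t$. Its \emph{span} is
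\begin{equation*}
\langle\mathbf{x}\rangle=\cl\Big(\cF_0\cup\bigcup_{t\in\cJ}\cS_{x_t}\Big).
\end{equation*}
A selection is \emph{triangular} if its entries can be ordered so that no $\cS_{x_t}$ is contained in the span of the earlier entries.

\begin{lemma}\label{lem:select}
Suppose that for every nonempty $\cJ\subset\cI$, no selection for $\cJ$ has a span containing $\bigcup_{t\in\cJ}\cD_t$. Then $\cI$ has a triangular selection.
\end{lemma}

\begin{proof}
We show by induction on $|\cJ|$ that the span of any selection $\mathbf{x}$ for $\cJ$ is contained in the span of a triangular selection for $\cJ$. This is clear for $\cJ=\emptyset$.

For $\cJ\ne\emptyset$, we may assume that $\cF=\langle\mathbf{x}\rangle$ is maximal under inclusion among the spans of selections for $\cJ$. By hypothesis, there are $t\in\cJ$ and $y\in\cD_t\setminus\cF$. By induction, $\cJ\setminus\{t\}$ has a triangular selection $\mathbf{x}'$ whose span contains that of $(x_u)_{u\ne t}$. The span of $(\mathbf{x}',x_t)$ contains $\cF$, so it equals $\cF$.

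If $\cS_{x_t}\subset\langle\mathbf{x}'\rangle$, then $\langle\mathbf{x}'\rangle=\cF$, and $(\mathbf{x}',y)$ has a strictly larger span. This is impossible, so $(\mathbf{x}',x_t)$ is triangular.
\end{proof}

\begin{theorem}[Knapsack bound for arbitrary unequal locality]\label{thm:knap}
Every code with unequal locality satisfies $d\le n-k+1-K$, where
\begin{equation*}
K=\max\Big\{\sum_{j=1}^{s^*}a_j(\delta_j-1)\ :\ \sum_{j=1}^{s^*}a_jr_j\le k-1,\ \ a_j\in\{0,1,\ldots,\lfloor m_j\rfloor\}\Big\}.
\end{equation*}
\end{theorem}

\begin{proof}
Take $(a_j)$ attaining $K$. In each $\cN_j$ choose $a_j$ disjoint sets of size $r_j+\delta_j-1$. Call all these sets $\cD_1,\ldots,\cD_g$, and let $(\rho_t,\eta_t)$ be the requirement of the symbols in $\cD_t$.

Let $\cJ_0\subset[g]$ be maximal under inclusion subject to
\begin{equation}\label{eq:J0}
h\Big(\bigcup_{t\in\cJ_0}\cD_t\Big)\le\sum_{t\in\cJ_0}\rho_t.
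\end{equation}
The empty set satisfies this condition, so $\cJ_0$ exists. Let $\cG_0$ attain the minimum on the left, and put $\cF_0=\cl(\cG_0)$. Since $|\cD_t|=\rho_t+\eta_t$, we have $\gamma(\cG_0)\ge\sum_{t\in\cJ_0}\eta_t$.

The hypothesis of Lemma~\ref{lem:select} holds for $\cI=[g]\setminus\cJ_0$. Indeed, if it failed for $\cJ$, then Lemma~\ref{lem:step} would show that $\cJ_0\cup\cJ$ satisfies \eqref{eq:J0}. Starting from $\cG_0$, apply Lemma~\ref{lem:step} along a triangular selection for $\cI$. We obtain a set $\cG$ with
\begin{equation*}
|\cG|\le\sum_{t=1}^g\rho_t\le k-1,\qquad\gamma(\cG)\ge\sum_{t=1}^g\eta_t=K.
\end{equation*}
Lemma~\ref{lem:code} completes the proof.
\end{proof}

\begin{remark}
Before applying Theorem~\ref{thm:knap}, one may move symbols into classes with weaker requirements. In the ordered case this recovers \eqref{eq:KL}. Take $a_j=\lfloor m_j\rfloor$ for $j<s$, let $a_s$ be the coefficient of $\delta_s-1$ in \eqref{eq:KL}, and let the other $a_j$ vanish. If $s<s^*$, then $a_s<m_s$ by the choice of $s$. If $s=s^*$, first move the remainder of each earlier class modulo $r_j+\delta_j-1$ into the last class. Theorem~\ref{thm:dim} then gives $a_s<m_s$ for the new classes.
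\end{remark}

\begin{example}\label{ex:gap}
Let $n_j=r_j=j$ and $\delta_j=2$ for all $j$, and let $k=s^*$ be large. These parameters are ordered, and \eqref{eq:KL} reads $d\le n-k+1$. Move one symbol from class $2i-1$ to class $2i$ for each $i\le s^*/2$. Theorem~\ref{thm:knap} gives $d\le n-k+1-u$ whenever $u(u+1)<k$. Thus \eqref{eq:KL} exceeds $\dopt$ by at least $\sqrt{k}-O(1)$.
\end{example}

\subsection{A Bound Based on Layouts}

Theorem~\ref{thm:knap} rounds down in every class. To avoid a loss that grows with $s^*$, we first extract a plan from the code and then turn the plan into a layout.

\begin{lemma}\label{lem:plan}
For every code with unequal locality, there is a plan with penalty at most $\Gamma+b_{\max}-1$.
\end{lemma}

\begin{proof}
We combine Proposition~\ref{prop:gen} with the threshold argument for the fractional knapsack problem \cite{Dantzig}. Number the symbols so that $b(x)/r(x)$ is non-increasing. Let $i\ge0$ be the largest index such that $\cU=\cS_1\cup\cdots\cup\cS_i$ has $h(\cU)\le k-1$. By Lemma~\ref{lem:code}, $i<n$. Put $y=i+1$ and $\lambda=b(y)/r(y)$. The definition of $\Gamma$ and Lemma~\ref{lem:step} give
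\begin{equation}\label{eq:U}
|\cU|-h(\cU)\le\Gamma,\qquad k-1-h(\cU)<r(y).
\end{equation}

Form an auxiliary repair system on $\cU$. The symbols of $[i]$ keep their labels. Every other symbol of $\cU$ receives the label of some $x\in[i]$ whose repair set contains it. A closed set of the original system meets $\cU$ in a closed set of the auxiliary one, so passing to the auxiliary system cannot decrease $h(\cU)$. By Proposition~\ref{prop:gen}, the auxiliary system has a layout $(\cD_t,\rho_t,\eta_t)_t$ with
\begin{equation}\label{eq:aux}
\sum_t\rho_t\ge h(\cU),\qquad\sum_t\eta_t\le|\cU|-h(\cU).
\end{equation}
All its labels have $b/r\ge\lambda$, so $\eta_t\ge\lambda\rho_t$ for every $t$.

Now form a plan on $[n]$. Use the blocks $\cD_t\cap[i]$ with shapes $(\rho_t,\eta_t)$. For each $x>i$, add the block $\{x\}$ with shape $(r(x),b(x))$, and note that $b(x)\le\lambda r(x)$. The penalty satisfies
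\begin{align*}
V&\le\lambda(k-1)+\sum_t(\eta_t-\lambda\rho_t)\\
&\overset{(a)}{\le}|\cU|-h(\cU)+\lambda\big(k-1-h(\cU)\big)
\overset{(b)}{<}\Gamma+b(y),
\end{align*}
where (a) uses \eqref{eq:aux} and (b) uses \eqref{eq:U}. The claim follows because $V$ is an integer.
\end{proof}

For ordered parameters, this first stage loses nothing.

\begin{lemma}\label{lem:planord}
For every code with ordered unequal locality, there is a plan with penalty at most $\Gamma$.
\end{lemma}

\begin{proof}
Number the symbols so that $r$ is non-decreasing and $b$ is non-increasing. Put $\cG_0=\emptyset$. For $t=1,2,\ldots$, let $y_t$ be the first symbol outside $\cl(\cG_{t-1})$. If $r(y_1)+\cdots+r(y_t)\ge k$, stop and put $u=t-1$. Otherwise obtain $\cG_t$ from $\cG_{t-1}$ and $y_t$ by Lemma~\ref{lem:step}. Every $\cG_t$ so obtained has at most $k-1$ elements, so the next symbol $y_{t+1}$ exists by Lemma~\ref{lem:code}.

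Let $\cD_0=\cl(\emptyset)$, with shape $(0,\gamma(\emptyset))$. For $t\in[u]$, put
\begin{equation*}
\cD_t=\cl(\cG_t)\setminus\cl(\cG_{t-1}),\qquad\rho_t=r(y_t),\qquad\eta_t=\gamma(\cG_t)-\gamma(\cG_{t-1}).
\end{equation*}
The first symbol of $\cD_t$ is $y_t$. Lemma~\ref{lem:step} gives $\eta_t\ge b(y_t)$ and $|\cD_t|\le\rho_t+\eta_t$, so these are valid blocks.

Suppose that we add any further blocks whose shapes satisfy
\begin{equation}\label{eq:weak}
\rho\ge r(y_{u+1}),\qquad\eta\le b(y_{u+1}).
\end{equation}
By the stopping rule, an admissible set contains at most $u$ blocks of positive rank. Among all such blocks, $\cD_1,\ldots,\cD_u$ have the largest redundancies. The penalty is therefore at most $\gamma(\emptyset)+\sum_{t=1}^u\eta_t=\gamma(\cG_u)\le\Gamma$. To finish, make each remaining symbol $x$ a block of shape $(r(x),b(x))$. These shapes satisfy \eqref{eq:weak}.
\end{proof}

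A plan may have many blocks that are not full. The losses incurred in filling them can be made to telescope.

\begin{lemma}\label{lem:fill}
If there is a plan with penalty $V$, then there is a layout with penalty at most $V+b_{\max}$.
\end{lemma}

\begin{proof}
First lower the redundancy of each non-full block as far as the definition of a plan allows. Every block that is still not full then has $\rho_t>0$ and $\eta_t\le b_{\max}$.

Next, suppose that two non-full blocks $t\ne t'$ satisfy $\rho_t\le\rho_{t'}$ and $\eta_t\ge\eta_{t'}$. Any symbol of $t'$ may be placed in $t$. \emph{Transfer} symbols from $t'$ to $t$ until $t$ is full or $t'$ is empty. This reduces the number of non-full blocks. When no such pair remains, the penalty is still at most $V$, and the non-full blocks can be numbered so that
\begin{equation*}
\rho_1>\cdots>\rho_p>0,\qquad b_{\max}\ge\eta_1>\cdots>\eta_p.
\end{equation*}
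If $p=0$ we are done. Below, $\rho_t$ and $\eta_t$ denote the values at this stage.

Fill these blocks in order. While the current block $t$ is not full, let $t'$ be the next block of the list that is still nonempty. Lower the rank of $t$ by one at a time until $t$ is full or its rank equals $\rho_{t'}$. In the latter case, transfer symbols from $t'$ to $t$. If no block $t'$ exists, give $t$ the shape $(|\cD_t|-\eta,\eta)$, where $\eta=\min\{\eta_t,|\cD_t|\}$. The result is a layout.

Let $t_1<\cdots<t_v$ be the blocks of the list that survive. For $i<v$, the new rank of $t_i$ is at least $\rho_{t_{i+1}}$. No redundancy has increased. Given an admissible set of the layout, delete $t_v$ if it is present, and simultaneously replace each other $t_i$ in it by $t_{i+1}$. The resulting set is admissible for the shapes $(\rho_t,\eta_t)$. The total redundancy has fallen by at most
\begin{equation*}
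\sum_{i=1}^{v-1}(\eta_{t_i}-\eta_{t_{i+1}})+\eta_{t_v}=\eta_{t_1}\le b_{\max}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}[Layout bound for arbitrary unequal locality]\label{thm:layout}
Every code with unequal locality satisfies
\begin{equation*}
d\le\dlay+2\delta_{\max}-3.
\end{equation*}
If the parameters are ordered, then $d\le\dlay+\delta_{\max}-1$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:plan} and~\ref{lem:fill} give $V^*\le\Gamma+2b_{\max}-1$. In the ordered case, Lemmas~\ref{lem:planord} and~\ref{lem:fill} give $V^*\le\Gamma+b_{\max}$. Apply Lemma~\ref{lem:code}.
\end{proof}

\section{Optimal Code Construction}\label{sect:construction}

Every layout of total rank at least $k$ is realized by the Gabidulin-based construction of \cite{Silberstein}, which was adapted to unequal groups in \cite{Kadhe,KimLee}. The construction is not new, and we include its analysis for completeness. See \cite{MPK} for a version over smaller fields.

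\begin{construction}[Gabidulin-based LRC of a layout]\label{con}
Take a layout with $N=\sum_t\rho_t\ge k$ and a prime power $q\ge n$.
\begin{enumerate}
\item Split a basis of $\mathbb{F}_{q^N}$ over $\mathbb{F}_q$ into groups of sizes $\rho_t$.
\item If $\rho_t>0$, multiply the $t$th group by a generator matrix of a $[\rho_t+\eta_t,\rho_t]$ MDS code over $\mathbb{F}_q$. This gives points $\omega_x$, $x\in\cD_t$. If $\rho_t=0$, put $\omega_x=0$ for $x\in\cD_t$.
\item Take as codewords the vectors $(f(\omega_x))_{x\in[n]}$, with $f$ as in \eqref{eq:lin}.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:con}
For a layout with penalty $V$, Construction~\ref{con} gives a linear code of dimension $k$ with the required unequal locality and $d\ge n-k+1-V$.
\end{lemma}

\begin{proof}
Let $x\in\cD_t$. If $\rho_t=0$, the symbol $x$ is constant. Otherwise, since $f$ is $\mathbb{F}_q$-linear, the restriction of a codeword to $\cD_t$ lies in the chosen MDS code, extended to $\mathbb{F}_{q^N}$. Any $\rho_t+b(x)$ positions of $\cD_t$ that include $x$ form a repair set for $x$.

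Let $f\ne0$ and $\cT=\{x:f(\omega_x)=0\}$. The points indexed by $\cT$ lie in the kernel of $f$, so
\begin{equation*}
\sum_t\min\{|\cT\cap\cD_t|,\rho_t\}\le k-1.
\end{equation*}
In particular $\cT\ne[n]$, so the dimension is $k$. The blocks with $|\cT\cap\cD_t|>\rho_t$ form an admissible set $\cI$. Hence $|\cT|\le k-1+\sum_{t\in\cI}\eta_t\le k-1+V$.
\end{proof}

\begin{theorem}[Optimal dimension and distance]\label{thm:opt}
Fix arbitrary unequal locality parameters. A code of dimension $k$ exists if and only if $k\le\kappa([n])$. For every such $k$, the following hold.
\begin{enumerate}
\item We have $\dlay\le\dopt\le\dlay+2\delta_{\max}-3$.
\item If the parameters are ordered, then $\dopt\le\dlay+\delta_{\max}-1$.
\item If the parameters are divisible, then $\kappa([n])=\sum_jm_jr_j$ and $\dopt=\dlay=n-k+1-K$.
\end{enumerate}
The existence claim and the lower bounds are achieved by linear codes.
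\end{theorem}

\begin{proof}
A layout of total rank $N$ has penalty $n-N>n-k$ if $N<k$, and penalty at most $n-N\le n-k$ if $N\ge k$. So when $k\le\kappa([n])$, a layout of least penalty has $N\ge k$, and Lemma~\ref{lem:con} gives a code with $d\ge\dlay$. The converse and the upper bounds in 1) and 2) are Theorems~\ref{thm:dim} and~\ref{thm:layout}.

For 3), split each $\cN_j$ into $m_j$ blocks of shape $(r_j,\delta_j-1)$. This layout has total rank $\sum_jm_jr_j$ and penalty $K$, which match Theorems~\ref{thm:dim} and~\ref{thm:knap}.
\end{proof}

Blocks of rank zero produce constant symbols. They are not used in part 3), but they may occur in an optimal layout for other parameters.

\begin{example}
In Example~\ref{ex:dim}, the largest dimension is $8$. It is reached by three blocks of shape $(2,1)$ inside $\cN_1$ and one block of shape $(2,5)$ on the other seven symbols. For the converse, every block has capacity at most $2/3$ of its size. If some block meeting $\cN_2$ has capacity $c>0$, then it also meets $\cN_1$, so $c\le2$, and its size is at least $c+5$. The total is then at most $c+\frac23(11-c)\le8$. Otherwise the total is at most $22/3$.

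In Example~\ref{ex:dist}, the knapsack maximum is $K=5$, at $(a_1,a_2)=(2,1)$. Hence $\dopt=11$.
\end{example}

\section{Further Results}\label{sect:further}

\subsection{Exact Distance without Divisibility}

For ordered parameters, the only loss arises in Lemma~\ref{lem:fill}. It can be avoided when the weakest class is long and the other classes can carry the data by themselves.

\begin{proposition}\label{prop:exact}
Let the parameters be ordered, with $s^*\ge2$. Put $\cH=[n]\setminus\cN_{s^*}$ and $\ell=\max_j(r_j+\delta_j-1)$. If $k\le\kappa(\cH)$ and $n_{s^*}\ge\ell^2$, then $\dopt=\dlay$.
\end{proposition}

\begin{proof}
Given a code, we find a layout with penalty at most its value of $\Gamma$. Run the procedure of Lemma~\ref{lem:planord}. If $y_{u+1}\notin\cH$, then $\cH\subset\cl(\cG_u)$, so $\Gamma\ge|\cH|-k+1$. In that case, run the procedure instead on a code of dimension $k$ on $\cH$, which exists by Theorem~\ref{thm:opt}. For that code, Lemma~\ref{lem:code} gives $\gamma(\cG_u)\le|\cH|-k<\Gamma$.

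In either case we now have $y=y_{u+1}\in\cH$. Restricting the blocks to $\cH$ gives a plan on $\cH$ whose penalty stays at most $\Gamma$ when any blocks satisfying \eqref{eq:weak} are added. This property survives raising ranks, lowering redundancies, and transferring symbols.

Raise the rank of each non-full block $\cD$ of positive rank to $r(\cD)$. Then lower the redundancy of each non-full block as far as possible. The shape of a block that is still not full is now the requirement of its first symbol. Any two such shapes are comparable, so the transfers of Lemma~\ref{lem:fill} leave at most one non-full block. Fill it with fewer than $\ell$ symbols of $\cN_{s^*}$.

More than $\ell(\ell-1)$ symbols remain, all with the same requirement $(r,b)$, which is strictly weaker than that of $y$. If $r>r(y)$, split them into full blocks of shapes $(r-1,b)$ and $(r,b)$. Otherwise $b<b(y)$, and we use the shapes $(r,b)$ and $(r,b+1)$. Such a split exists because every integer that is at least $c(c-1)$ is a sum of copies of $c$ and $c+1$. All the new blocks satisfy \eqref{eq:weak}. Thus $V^*\le\Gamma$, and Lemma~\ref{lem:code} and Theorem~\ref{thm:opt} give the claim.
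\end{proof}

\subsection{Sharpness in the Ordered Case}

Overlapping repair sets never increase the dimension, but they can increase the distance. The example below uses pairs of groups with one common symbol, a known device \cite{Song,Wang}.

\begin{proposition}\label{prop:sharp}
For every $\delta\ge2$, there are parameters with one class and $\delta_1=\delta$ such that $\dopt=\dlay+\delta-1$.
\end{proposition}

\begin{proof}
Put $b=\delta-1$, $r=2b+3$, $n=6(r+b)-3$, and $k=3r-1$.

Consider a layout. If it has at least six blocks of positive rank, its total rank is at most $6r-3$. The three smallest positive ranks then sum to at most $3r-2=k-1$, so the penalty is at least $3b$. If it has at most five, its total redundancy is at least $n-5r=8b$. The blocks of rank zero together with any two others are admissible, so the penalty is at least $\frac25\cdot8b>3b$. Hence $\dlay\le n-k+1-3b$.

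For $q\ge n$, write $\mathbb{F}_{q^{6r-3}}$ as a direct sum of three $\mathbb{F}_q$-subspaces of dimension $2r-1$. Write each as the sum of two $r$-dimensional subspaces that meet in a line. In each of these six subspaces, choose a group of $r+b$ points, any $r$ of them independent. Do this so that the two groups of a pair share a generator of their common line. Evaluating \eqref{eq:lin} at these $n$ points gives a code of dimension $k$ with $(r,\delta)$-locality.

Let $\cT$ be the set of points at which some $f\ne0$ vanishes. Any three groups span a space of dimension at least $k$. So $\cT$ contains at most two complete groups, and it meets each other group in at most $r-1$ points. Delete $b$ unshared points from each complete group. Even after adding any missing shared points, every group retains at most $r$ points, so the remaining points are independent. Thus $|\cT|\le k-1+2b$, and $\dopt\ge n-k+1-2b\ge\dlay+b$. Theorem~\ref{thm:opt} gives equality.
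\end{proof}

\section{Conclusion}\label{sect:conclusion}

We have studied unequal $(r,\delta)$-locality without assumptions on the order of the requirements, the sizes of the classes, or the overlaps of the repair sets. Disjoint MDS groups always achieve the optimal dimension, and they achieve the optimal distance for divisible parameters. In general they lose at most $2\delta_{\max}-3$ in distance. The largest possible loss is exactly $\delta_{\max}-1$ for ordered parameters. Whether it can be larger for unordered parameters remains open.

\appendices

\section{Partitions into Intervals}

\begin{lemma}\label{lem:interval}
If $\cX$ is linearly ordered so that $r$ and $b$ are both non-decreasing, then $\kappa(\cX)$ is attained by a partition into intervals.
\end{lemma}

\begin{proof}
Let $\cD,\cD'$ be disjoint sets with $\CAP(\cD)\ge\rho$ and $\CAP(\cD')\ge\rho'$, where $1\le\rho\le\rho'$. We claim that $\cW=\cD\cup\cD'$ contains sets $\cL,\cU$ with
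\begin{equation*}
\CAP(\cL)\ge\rho,\qquad\CAP(\cU)\ge\rho',\qquad\max\cL<\min\cU,\qquad\max\cL\le\max\cD.
\end{equation*}
Note that $r(\cW)\ge\rho$.

\emph{Case 1}: $\max\cD<\max\cD'$. Let $\cL$ consist of the first $|\cD|$ elements of $\cW$, and let $\cU=\cW\setminus\cL$. Then $\max\cL\le\max\cD$, $\min\cU\ge\min\cD'$, and $\max\cU=\max\cD'$. The claim follows.

\emph{Case 2}: $\max\cD>\max\cD'$. Let $\cL$ consist of the first $\rho+b(\cD')$ elements of $\cW$. Since $|\cL|\le|\cD'|$, we have $\max\cL\le\max\cD'$, and so $\CAP(\cL)\ge\rho$. If $\cL\cap\cD'=\emptyset$, take $\cU=\cD'$. Otherwise take $\cU=\cW\setminus\cL$. Then $\min\cU>\min\cD'$, $b(\cU)\le b(\cD)$, and $|\cU|\ge\rho'+b(\cD)$, so $\CAP(\cU)\ge\rho'$.

Now take the blocks of positive capacity in an optimal partition, and record their capacities as target values. Apply the claim to the block with the least target and each other block in turn. Its maximum never increases, so it ends below all the others. Repeat with the remaining blocks. Finally, replace each block by the smallest interval containing it, which does not lower its capacity, and make all uncovered symbols singletons.
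\end{proof}

\section{Proof of Lemma \ref{lem:top}}\label{app:top}

\begin{proof}
1) Take an optimal partition for $(\alpha-1,\beta+1)$. A block that consists only of $B$-symbols has at most $\beta+1\le r_A+b_B$ elements. Every other block has $r(\cD)\le r_A$. So all capacities are at most $r_A$, and changing one $B$-symbol into an $A$-symbol lowers none of them.

2) By Lemma~\ref{lem:interval}, there is an optimal partition for $(\alpha+1,\beta-1)$ into intervals. Let $p$ be the last $A$-symbol, and let $\cD$ be its block. We change $p$ into a $B$-symbol and exhibit a partition whose total capacity is no smaller.

If $\CAP(\cD)=0$, or if $\cD$ already contains a $B$-symbol, the same partition works. Otherwise $\cD$ ends at $p$, and before the change we have
\begin{equation*}
\CAP(\cD)\le\min\{r_A,\,|\cD|-b_A\}.
\end{equation*}
The $\beta-1$ symbols after $p$ form blocks of their own, with total capacity at most $\max\{0,\beta-1-b_B\}$.

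\emph{Case 1}: $\beta>b_B$. Remove $p$ from $\cD$, and put all $\beta$ of the $B$-symbols in one block. Since $\beta\le r_B+b_B$, its capacity is $\beta-b_B$. This is a gain of at least one, while $\cD$ loses at most one.

\emph{Case 2}: $\beta\le b_B$. The blocks after $p$ contribute nothing. Form a new block from the last $r_A+b_B$ symbols. All of them have requirement $A$ or $B$, so its capacity is at least $r_A$. It takes at most $\alpha+1\le r_A+b_A$ symbols from $\cD$ and the blocks before $\cD$. If these all come from $\cD$, the loss is at most $\CAP(\cD)\le r_A$. Otherwise the new block contains all of $\cD$, and by Remark~\ref{rem:cap} the loss is at most
\begin{equation*}
(|\cD|-b_A)+(r_A+b_A-|\cD|)=r_A.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gopalan}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp.~6925--6934, 2012.

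\bibitem{Prakash}
N.~Prakash, G.~M. Kamath, V.~Lalitha, and P.~V. Kumar, ``Optimal linear codes with a local-error-correction property,'' in \emph{Proc. IEEE ISIT}, 2012, pp.~2776--2780.

\bibitem{Kadhe}
S.~Kadhe and A.~Sprintson, ``Codes with unequal locality,'' in \emph{Proc. IEEE ISIT}, 2016, pp.~435--439.

\bibitem{Zeh}
A.~Zeh and E.~Yaakobi, ``Bounds and constructions of codes with multiple localities,'' in \emph{Proc. IEEE ISIT}, 2016, pp.~640--644.

\bibitem{KimLee}
G.~Kim and J.~Lee, ``Locally repairable codes with unequal local erasure correction,'' arXiv:1701.07340, 2017.

\bibitem{Chen}
B.~Chen, S.-T. Xia, and J.~Hao, ``Locally repairable codes with multiple $(r_i,\delta_i)$-localities,'' in \emph{Proc. IEEE ISIT}, 2017, pp.~2038--2042.

\bibitem{Khabbazian}
M.~Khabbazian, ``On finding the largest minimum distance of locally recoverable codes,'' arXiv:1809.09227, 2018.

\bibitem{Cai}
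H.~Cai, C.~Fan, Y.~Miao, M.~Schwartz, and X.~Tang, ``Optimal locally repairable codes: An improved bound and constructions,'' arXiv:2011.04966, 2020.

\bibitem{Song}
W.~Song, S.~H. Dau, C.~Yuen, and T.~J. Li, ``Optimal locally repairable linear codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, pp.~1019--1036, 2014.

\bibitem{Wang}
A.~Wang and Z.~Zhang, ``An integer programming-based bound for locally repairable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~10, pp.~5280--5294, 2015.

\bibitem{KimLeeDisjoint}
G.~Kim and J.~Lee, ``Codes with unequal disjoint local erasure correction constraints,'' arXiv:1704.02079, 2017.

\bibitem{KimLeeLetter}
G.~Kim and J.~Lee, ``On the optimality of Gabidulin-based LRCs as codes with multiple local erasure correction,'' \emph{IEICE Trans. Fundamentals}, vol.~E102-A, no.~9, 2019, doi:10.1587/transfun.E102.A.1326.

\bibitem{MPK}
U.~Mart\'inez-Pe\~nas and F.~R. Kschischang, ``Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes,'' arXiv:1809.11158, 2018.

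\bibitem{Gabidulin}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Problemy Peredachi Informatsii}, vol.~21, no.~1, pp.~3--16, 1985.

\bibitem{Rado}
R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, pp.~83--89, 1942.

\bibitem{Rhodes}
J.~Rhodes and P.~V. Silva, ``Matroids, hereditary collections and simplicial complexes having boolean representations,'' arXiv:1210.7064, 2012.

\bibitem{Dantzig}
G.~B. Dantzig, ``Discrete-variable extremum problems,'' \emph{Oper. Res.}, vol.~5, no.~2, 1957.

\bibitem{Silberstein}
N.~Silberstein, A.~S. Rawat, O.~O. Koyluoglu, and S.~Vishwanath, ``Optimal locally repairable codes via rank-metric codes,'' in \emph{Proc. IEEE ISIT}, 2013, pp.~1819--1823.

\end{thebibliography}

\end{document}
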